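\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nrem}{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brkt}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
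\DeclareMathOperator{\re}{Re}

\title[Edges of free circular Brownian motion]{Edges of the Brown measure of free circular Brownian motion with an arbitrary initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bsa$ be an element of a tracial von Neumann algebra and $\bsx$ a circular element $*$-free from it. Erd\H{o}s and Ji showed that the density of the Brown measure of $\bsa+\sqrt t\bsx$ either jumps or decays quadratically at the edge, provided that the edge avoids the spectrum of $\bsa$. We remove this hypothesis and classify all boundary points. The dichotomy persists at $z$ whenever $\brkt{|\bsa-z|^{-2}}=1/t$ and $\brkt{|\bsa-z|^{-4}}<\infty$, and both conditions are necessary for a sharp edge. At the remaining points the density tends to zero, pointwise or in the mean, and we find the exact set of possible decay exponents in terms of the small singular values of $\bsa-z$. The main tool is a monotonicity property of the density.
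\end{abstract}

\maketitle

\section{Introduction}

To an element $\bsa$ of a von Neumann algebra $\caM$ with a faithful normal tracial state $\brkt{\cdot}$, Brown \cite{Brown} attached the probability measure
\[
\rho_{\bsa}=\frac1{2\pi}\Delta\brkt{\log|\bsa-\cdot|},
\]
which plays the role of an eigenvalue distribution. This paper is about the \emph{free circular Brownian motion} $\bsa_t=\bsa+\sqrt t\bsx$, where $\bsx$ is circular and $*$-free from $\bsa$. Its Brown measure is the limiting eigenvalue distribution of deformed Ginibre matrices \cite{Sniady}. It has a bounded density $\rho$, carried by the open set
\begin{equation}\label{eq:D}
\caD_t=\{z\in\C:f(z)>1/t\},\qquad f(z)=\brkt{|\bsa-z|^{-2}}.
\end{equation}
Erd\H{o}s and Ji \cite[Theorem 2.10]{EJ} proved that if
\begin{equation}\label{eq:EJ}
\spec(\bsa)\subset\caD_t,
\end{equation}
then at each point of $\partial\caD_t$ the density either jumps or vanishes quadratically. They also gave examples of other behavior when \eqref{eq:EJ} fails. Our aim is to describe $\rho$ at every boundary point, for every $\bsa$.

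In rough terms, Theorem \ref{thm:main} says that each $z\in\partial\caD_t$ is of one of four types. Put $m_4=\brkt{|\bsa-z|^{-4}}$. The function $f$ may be infinite arbitrarily close to $z$, but when $m_4<\infty$ it still has a formal gradient at $z$.
\begin{itemize}
\item[(a)] (Sharp edge) $f(z)=1/t$, $m_4<\infty$, and the formal gradient is nonzero. The density jumps by an explicit amount.
\item[(b)] (Quadratic edge) $f(z)=1/t$, $m_4<\infty$, and the formal gradient is zero. The density is $O(|w-z|^2)$, and it is asymptotic to an explicit quadratic form in a sector.
\item[(c)] (Soft edge) $f(z)=1/t$ and $m_4=\infty$. The density tends to zero at $z$.
\item[(d)] (Pinned edge) $f(z)<1/t$. The density tends to zero in the mean, and $\limsup_{w\to z}\pi\rho(w)\le 1/t-f(z)$.
\end{itemize}
In particular, (a) is a necessary and sufficient condition for $\rho$ to stay bounded below on a set of positive Lebesgue density at $z$.

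Theorem \ref{thm:exp} gives the rates. Suppose that $f(z)=1/t$ and that the spectral distribution of $|\bsa-z|$ gives mass $y^{\alpha+o(1)}$ to $[0,y]$. The set of possible exponents $\kappa$, in the sense that the mean of $\rho$ at distance $r$ from $z$ is $r^{\kappa+o(1)}$, is then exactly
\begin{equation}\label{eq:phase}
\begin{cases}
\{0,2\}, & \alpha\ge4,\\[2pt]
\big\{\frac{4-\alpha}{\alpha-2}\big\}\cup\big[\alpha-2,\frac4{\alpha-2}\big], & 3<\alpha<4,\\[2pt]
\big[\alpha-2,\frac4{\alpha-2}\big], & 2\le\alpha\le3.
\end{cases}
\end{equation}
Thus the gap between the two exponents of \cite{EJ} narrows below $\alpha=4$ and closes at $\alpha=3$.

Finally, Theorem \ref{thm:time} shows that $\rho(w)-1/(\pi t)$ is nondecreasing in $t$, and that the number of components of the support is nonincreasing.

\subsection{Previous works}
For self-adjoint $\bsa$ and a semicircular perturbation, the general theory is due to Biane \cite{Biane}, and the classification of singularities under a regularity assumption is in \cite{AEK}. Lee and Schnelli \cite{LS} studied power-law initial measures, whose edge exponent can survive for a positive time. This is the Hermitian counterpart of (d).

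The Brown measure of $\bsa_t$ was considered by Biane and Lehner \cite{BL}. It was computed for normal $\bsa$ in \cite{BCC,BC}, for self-adjoint $\bsa$ by Ho and Zhong \cite{HZ}, and in general by Zhong \cite{Zhong}. Belinschi, Yin and Zhong \cite{BYZ} proved absolute continuity and the bound $\rho\le1/(\pi t)$. See \cite{BKZ} for $R$-diagonal perturbations and \cite{HH} for the spectrum of $\bsa_t$. These works cover general $\bsa$ in the bulk and outside the support, and do not classify boundary points.

The closest results are \cite{EJ} and the work of Alt and Kr\"uger \cite{AK}. The latter allows a variance profile and determines all singularity types of the critical points in (b); see \cite[Remark 2.8]{AK} for non-normal $\bsa$. Both papers use the real analyticity, near the edge, of the function that defines the boundary. For $f$ this comes from $z\notin\spec(\bsa)$, a condition also required by the local version \cite[Remark 2.12]{EJ}. As far as we know, boundary points in $\spec(\bsa)$ have been analyzed only in special cases, such as \cite[Theorem 2.14 and Proposition 3.1]{EJ}. For rotationally invariant ensembles, a formula for the jump at the inner edge in terms of inverse moments goes back to \cite{FSZ}. Local statistics at edges of types (a) and (b) are studied in \cite{LZ1,LZ2}.

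\subsection{Methods}
We start from Zhong's formula for the Fuglede--Kadison determinant of $\bsa_t-w$. It expresses $\rho(w)$ through the resolvent of the Hermitization of $\bsa-w$ at a spectral parameter $\ii v_t(w)$. In \cite{EJ} this resolvent is expanded in operator norm, which is impossible when $z\in\spec(\bsa)$. We use two substitutes.

First, in regions $|w-z|\lesssim v$ the resolvent converges in noncommutative $L^p$ as soon as $(\bsa-z)^{-1}\in L^p$. This handles the points where $v_t(w)\gtrsim|w-z|$.

Second, at the other points $v_t(w)$ can be arbitrarily small and no expansion is available. There we write $1/t-\pi\rho(w)$ as the minimum of a quadratic expression that is monotone in $v$ (Lemma \ref{lem:mono}). We may therefore raise $v_t(w)$ to any convenient value and still obtain a pointwise upper bound on $\rho$. The underlying identity is the equality form of a Cauchy--Schwarz inequality that gives the bound $\rho\le1/(\pi t)$ of \cite{BYZ}. What we add is the monotonicity.

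\subsection{Organization}
The results are stated in Section \ref{sec:res} and illustrated in Section \ref{sec:ex}. Section \ref{sec:pre} sets up the Hermitization, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Theorems \ref{thm:exp} and \ref{thm:time} are proved in Appendices \ref{app:exp} and \ref{app:time}.

\begin{nrem}
As in \cite{EJ}, $|\bsb|=(\bsb\bsb^*)^{1/2}$. We write $\|\cdot\|$ for the operator norm and $\|\bsb\|_p=\brkt{|\bsb|^p}^{1/p}$ for the norm of $L^p=L^p(\caM)$. We use H\"older's inequality in these spaces freely \cite{FK}. The algebra $M_2(\caM)$ carries its normalized trace.
\end{nrem}

\begin{nrem}
$D(z,r)$ is an open disk, and $\partial,\bar\partial$ are the Wirtinger derivatives. The relation $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $\bsa,t,z$ and on parameters that have been fixed.
\end{nrem}

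\section{Definitions and main results}\label{sec:res}

\begin{defn}
Let $\bsa\in\caM$, and let $\bsx\in\caM$ be a circular element with $\brkt{\bsx\bsx^*}=1$ that is $*$-free from $\bsa$. For $z\in\C$, let $\nu_z$ be the spectral distribution of $|\bsa-z|$, and set
\[
m_p(z)=\int y^{-p}\,\dd\nu_z(y)\in(0,\infty].
\]
Thus $f=m_2$. For $w\in\caD_t$, let $v_t(w)$ be the unique $v>0$ with $\brkt{(|\bsa-w|^2+v^2)^{-1}}=1/t$. For $w\notin\caD_t$, put $v_t(w)=0$.
\end{defn}

The function $f$ is lower semicontinuous, $\caD_t$ is open and bounded, and $f\le1/t$ on $\partial\caD_t$. The following is known.

\begin{thm}[{\cite{Zhong}, \cite[Theorem 7.10]{BYZ}}]\label{thm:prev}
The measure $\rho_{\bsa_t}$ is absolutely continuous and has support $\overline{\caD_t}$. Its density is at most $1/(\pi t)$, and it is positive and real analytic in $\caD_t$.
\end{thm}

By $\rho=\rho_t$ we always mean this analytic function, extended by zero outside $\caD_t$. Lemma \ref{lem:dens} confirms that it is a density of $\rho_{\bsa_t}$, whatever the area of $\partial\caD_t$.

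\begin{defn}
Fix $z\in\partial\caD_t$ and write $\nu=\nu_z$, $m_p=m_p(z)$. The inverse $R=(\bsa-z)^{-1}$ exists in $L^2$, and $R\in L^p$ if and only if $m_p<\infty$. If $m_3<\infty$, define
\[
g=\brkt{R^*R^2},\qquad \ell(\zeta)=2\re(g\zeta).
\]
If $m_4<\infty$, define $h=\|R^2\|_2^2>0$, $k=\brkt{R^*R^3}$, and
\[
q(\zeta)=h|\zeta|^2+2\re(k\zeta^2),\qquad T=\ell+q,\qquad Q=\frac{hq+|\partial q|^2}{\pi m_4}.
\]
In all cases, define
\[
\psi(v)=\int\frac{v^2\,\dd\nu(y)}{y^2(y^2+v^2)},\qquad
\bar\rho(r)=\frac2{\pi r^2}\int_{D(z,r)}\log\frac r{|w-z|}\,\rho(w)\,\dd^2w.
\]
\end{defn}

The function $\psi$ increases strictly from $0$ to $f(z)$, and $\bar\rho(r)$ is an average of $\rho$ with respect to a probability measure on $D(z,r)$. When $z\notin\spec(\bsa)$, we have $g=\partial f(z)$, and $f(z)+T$ is the second order Taylor polynomial of $f$ at $z$.

\subsection{Results}

\begin{thm}\label{thm:main}
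Let $\bsa\in\caM$, $t>0$ and $z\in\partial\caD_t$ be arbitrary. Exactly one of the following cases occurs. Limits are taken as $\zeta\to0$ or $r\to0$, with $\eps>0$ arbitrary but fixed.
\begin{itemize}
\item[(i)] {\rm(Sharp edge)} $f(z)=1/t$, $m_4<\infty$ and $g\ne0$. With $J=|g|^2/(\pi m_4)$ we have $\limsup\rho(z+\zeta)=J$ and
\begin{align}
\rho(z+\zeta)&=J+o(1)&&\text{if }T(\zeta)\ge\eps|\zeta|^2,\label{eq:sharp+}\\
\rho(z+\zeta)&=o(1)&&\text{if }T(\zeta)\le-\eps|\zeta|^2.\label{eq:sharp-}
\end{align}
\item[(ii)] {\rm(Quadratic edge)} $f(z)=1/t$, $m_4<\infty$ and $g=0$. Then $\rho(z+\zeta)\lesssim|\zeta|^2$ in a full neighborhood of $z$, and
\begin{align}
\rho(z+\zeta)&=Q(\zeta)+o(|\zeta|^2)&&\text{if }q(\zeta)\ge\eps|\zeta|^2,\label{eq:quad+}\\
\pi\rho(z+\zeta)&\le|q(\zeta)|+o(|\zeta|^2)&&\text{if }q(\zeta)\le-\eps|\zeta|^2.\label{eq:quad-}
\end{align}
Moreover, $r^{-2}\rho(z+r\,\cdot)\to Q\,\mathbf 1_{\{q>0\}}$ in $L^1_{\rm loc}(\C)$.
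\item[(iii)] {\rm(Soft edge)} $f(z)=1/t$ and $m_4=\infty$. Then $\rho(z+\zeta)\to0$, with no restriction on $\zeta$. If $m_3<\infty$ and $g\neq0$, then in the sector $\ell(\zeta)\ge\eps|\zeta|$, with $v=v_t(z+\zeta)$,
\begin{equation}\label{eq:soft}
\psi(v)=(1+o(1))\,\ell(\zeta),\qquad
\rho(z+\zeta)=(1+o(1))\,\frac{|g|^2}{\pi}\Big(\int\frac{\dd\nu(y)}{(y^2+v^2)^2}\Big)^{-1}.
\end{equation}
\item[(iv)] {\rm(Pinned edge)} $f(z)<1/t$. Then, for a constant $C$ that depends only on $tf(z)$,
\begin{equation}\label{eq:pinned}
\limsup\pi\rho(z+\zeta)\le\frac1t-f(z),\qquad
\bar\rho(r)\le\frac{C}{r^2}\int\log^+\frac{Cr}y\,\dd\nu(y)\longrightarrow0.
\end{equation}
\end{itemize}
In cases {\rm(i)--(iii)} there is $c>0$ such that, for small $r$,
\begin{equation}\label{eq:lower}
\bar\rho(r)\ge c\,\big(\psi^{-1}(cr^2)\big)^2.
\end{equation}
If $m_6<\infty$, the errors in \eqref{eq:sharp+} and \eqref{eq:quad+} are $O(|\zeta|)$ and $O(|\zeta|^3)$, respectively. If $z\notin\spec(\bsa)$, these two expansions hold for all $z+\zeta\in\caD_t$.
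\end{thm}

\begin{rem}[Relation to \cite{EJ}]
If $z\notin\spec(\bsa)$, then $f$ is continuous at $z$ and every $m_p$ is finite. Only (i) and (ii) occur, and the last two sentences of the theorem give the expansions of \cite[Theorem 2.10]{EJ}. In (ii) the set $\{q>0\}$ is never empty, because $q(\zeta)+q(\ii\zeta)=2h|\zeta|^2$, and $Q>0$ on it.
\end{rem}

\begin{rem}[Scope]
The theorem concerns the density and not the shape of $\caD_t$, which need not be governed by $T$; see Example \ref{ex:all}. For $z\in\spec(\bsa)$ we give only upper bounds in the thin layer where $T(\zeta)=o(|\zeta|^2)$. The name in (iv) reflects that $z\in\partial\caD_s$ for all $t\le s\le1/f(z)$.
\end{rem}

In case (i), $\rho(z+r\zeta)\to J\mathbf 1_{\{\ell>0\}}(\zeta)$ whenever $\ell(\zeta)\ne0$. Bounded convergence gives the following criterion.

\begin{cor}
For every $\bsa$, $t$ and $z\in\partial\caD_t$, the limit of $\rho_{\bsa_t}(D(z,r))/(\pi r^2)$ as $r\to0$ exists. It is $J/2>0$ if $f(z)=1/t$, $m_4<\infty$ and $g\ne0$. Otherwise it is zero.
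\end{cor}

Next we determine the rates of decay when $\nu$ has a local dimension at the origin. That dimension is at least $2$, since $f(z)<\infty$.

\begin{thm}\label{thm:exp}
Let $z\in\partial\caD_t$, and suppose that $\nu([0,y])=y^{\alpha+o(1)}$ as $y\to0$ for some $\alpha\in[2,\infty)$. Put $\beta=\min(\alpha,4)$ and $\rho^*(r)=\sup_{D(z,r)}\rho$.
\begin{itemize}
\item[(a)] If $f(z)<1/t$, then $\bar\rho(r)\le r^{\alpha-2+o(1)}$.
\item[(b)] If $f(z)=1/t$, $\alpha>3$ and $g\ne0$, then $\bar\rho(r)$ and $\rho^*(r)$ both equal $r^{\frac{4-\beta}{\beta-2}+o(1)}$.
\item[(c)] In all other cases with $f(z)=1/t$,
\[
r^{\frac4{\beta-2}+o(1)}\le\bar\rho(r)\le\rho^*(r)\le r^{\beta-2+o(1)},
\]
where the lower bound is void for $\beta=2$.
\end{itemize}
Conversely, given $\alpha$, one of these cases, and a finite $\kappa$ allowed by its bounds, there are $\bsa,t,z$ in that case with $\bar\rho(r)=r^{\kappa+o(1)}$.
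\end{thm}

The last result concerns the dependence on time. Its second part was proved in \cite[Corollary 3.15]{HZ} for self-adjoint $\bsa$. For general $\bsa$ it was proved in \cite[Theorem 2.15]{EJ} with $\overline{\caD_t}\cup\spec(\bsa)$ in place of the support.

\begin{thm}\label{thm:time}
Let $\bsa\in\caM$ be arbitrary.
\begin{itemize}
\item[(i)] For every $w\in\C$, the function $t\mapsto\rho_t(w)-1/(\pi t)$ is nondecreasing.
\item[(ii)] The numbers of connected components of $\caD_t$ and of $\supp\rho_{\bsa_t}$ are nonincreasing in $t$.
\end{itemize}
\end{thm}

\section{Examples}\label{sec:ex}

In all three examples $z=0$ belongs to $\spec(\bsa)$.

\begin{ex}\label{ex:Jacobi}
Let $\bsa$ be self-adjoint with spectrum $[0,1]$ and a density comparable to $y^p$ near $0$, where $p>1$. Take $t=1/f(0)$. Then $0\in\partial\caD_t$ and $\alpha=p+1$, and $m_4<\infty$ exactly when $p>3$.

For $p>3$ the origin is a sharp edge with $J=m_3^2/(\pi m_4)$. The density is constant on vertical segments of $\caD_t$ \cite{HZ}, so it tends to $J$ from everywhere within $\caD_t$. For $1<p\le3$ the origin is a soft edge and $\rho$ tends to zero. For $2<p\le3$ the exponent is $(3-p)/(p-1)$.

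For such Jacobi-type measures, \cite[Proposition 3.1]{EJ} bounds $\rho$ from below on $\caD_t$ at all non-critical times, and the same bound is there expected to hold at the critical times. We see that it holds near the critical endpoint if and only if $p>3$.
\end{ex}

\begin{ex}
The first bound in \eqref{eq:pinned} is attained. Let $\bsa$ be self-adjoint with atoms of mass $\mu_n=7\cdot8^{-n}$ at $w_n=2^{-n}$, $n\ge1$, and let $t<1/f(0)=1/7$. With $v_n=v_t(w_n)$, which tends to zero,
\[
\frac1t=\frac{\mu_n}{v_n^2}+\sum_{j\ne n}\frac{\mu_j}{(w_j-w_n)^2+v_n^2}.
\]
Since $|w_j-w_n|\ge w_j/2$, the sum tends to $f(0)$ by dominated convergence. Formula \eqref{eq:dens} below gives $\pi\rho(w_n)\ge\mu_n/v_n^2\to1/t-f(0)$.
\end{ex}

\begin{ex}\label{ex:all}
Fix $\alpha\ge2$ and $\kappa\ge\alpha-2$, and put $\Lambda_\gamma(y)=y^\gamma/\log^2(e/y)$ for $0<y\le1$. Let $(\xi_n)_{n\in\mathbb Z}$ be independent random variables with distribution function $\Lambda_\alpha$. In the crossed product by the shift, with implementing unitary $\bsu$, define the weighted shift $\bsa^{(1)}=\xi_0\bsu$. It is an elementary variant of the $R$-diagonal operators of Haagerup and Larsen \cite{HL} that are invertible in $L^2$ but not in $\caM$. Let $\bsa^{(2)}$ be normal with a rotationally invariant law, such that $|\bsa^{(2)}|$ has distribution function $\Lambda_{\kappa+2}$. Set
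\[
\bsa=\bsa^{(1)}\oplus\bsa^{(2)},
\]
with trace $1/2$ on each summand. Then $\nu([0,y])=y^{\alpha+o(1)}$ and $f(0)<\infty$, while $f(w)=\infty$ for $0<|w|<1$. Hence $0\in\partial\caD_t$ for all $t\le1/f(0)$. Appendix \ref{app:exp} shows that this family realizes all exponents in Theorem \ref{thm:exp} (a) and (c).
\end{ex}

\section{Preliminaries}\label{sec:pre}

\subsection{Hermitization}
For $w\in\C$ and $v>0$ put $\bsb=\bsa-w$ and
\[
G=(\bsb\bsb^*+v^2)^{-1},\qquad G_*=(\bsb^*\bsb+v^2)^{-1},\qquad S=\bsb^*G=G_*\bsb^*.
\]
These operators form the resolvent of the Hermitization:
\[
\caH_w=\begin{pmatrix}0&\bsb\\ \bsb^*&0\end{pmatrix},\qquad
\caG=\caG(w,v)=(\caH_w-\ii v)^{-1}=\begin{pmatrix}\ii vG&S^*\\ S&\ii vG_*\end{pmatrix}.
\]
We have $\|\caG\|\le1/v$ and $\|\caG\|_p^p=\brkt{G^{p/2}}$. The following functions of $(w,v)$ are used throughout:
\begin{gather*}
L=\brkt{\log(\bsb\bsb^*+v^2)},\qquad F=\brkt G,\qquad A=\brkt{G^2},\qquad B=\brkt{GG_*},\\
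\Gamma=\brkt{GS},\qquad P=v^2B+|\Gamma|^2/A.
\end{gather*}
By the Cauchy--Schwarz inequality and dominated convergence,
\begin{equation}\label{eq:basic}
0<B\le A,\quad F^2\le A\le F/v^2,\quad|\Gamma|^2\le AF,\quad\text{and}\quad \lim_{v\to0}v^2A(w,v)=0\ \text{ if }f(w)<\infty.
\end{equation}
Write $u=v^2$. Using $\bsb^*G\bsb=1-v^2G_*$, one finds
\begin{equation}\label{eq:der0}
\begin{gathered}
\partial G=GS,\qquad\partial G_*=SG_*,\qquad\partial S=S^2,\qquad\bar\partial S=-v^2G_*G,\\
\partial_uG=-G^2,\qquad\partial_uG_*=-G_*^2,\qquad\partial_uS=-SG,
\end{gathered}
\end{equation}
together with the adjoint relations. Consequently
\begin{equation}\label{eq:der}
\begin{gathered}
\partial_uL=F,\qquad\partial_uF=-A,\qquad\partial L=-\brkt S,\qquad\Delta L=4v^2B,\\
\partial F=\Gamma,\qquad\partial\Gamma=2\brkt{GS^2},\qquad\bar\partial\Gamma=\brkt{S^*GS}-v^2\brkt{G^2G_*}.
\end{gathered}
\end{equation}
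We say that a function has \emph{degree $p$} if it is the trace of a homogeneous polynomial of degree $p$ in $S,S^*,vG,vG_*$. By H\"older's inequality, such a function is $O(\|\caG\|_p^p)$. Since
\[
G=S^*S+(vG)^2,\qquad G_*=SS^*+(vG_*)^2,
\]
the function $\Gamma$ has degree $3$, and $A,B,\partial\Gamma,\bar\partial\Gamma$ have degree $4$.

\subsection{Free probabilistic inputs}
Let $U(w)=2\brkt{\log|\bsa_t-w|}$, so that $\Delta U=4\pi\rho_{\bsa_t}$, and let $L(w,0)=2\brkt{\log|\bsa-w|}$. Freeness enters only through the following determinant formula.

\begin{prop}[{\cite[Section 3]{Zhong}}]
For every $w\in\C$ we have $U(w)=L(w,v_t(w))-v_t(w)^2/t$.
\end{prop}

The function $L-u/t$ is concave in $u$, with derivative $F-1/t$. Hence the formula can be written as
\begin{equation}\label{eq:var}
U(w)=\max_{v\ge0}\big(L(w,v)-v^2/t\big).
\end{equation}
For $v>0$, the sign of $v_t(w)-v$ is the sign of $F(w,v)-1/t$. It follows that $v_t$ is continuous on $\C$. In $\caD_t$ it is smooth, with $\partial(v_t^2)=\Gamma/A$ evaluated at $(w,v_t(w))$. By \eqref{eq:basic} this derivative is at most $\sqrt t$ in modulus, so $v_t^2$ is Lipschitz on $\C$.

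\subsection{Regularized Brown measure}
Inside $\caD_t$ the next formula is due to \cite{Zhong,BYZ}. We include a proof because we also need that $\partial\caD_t$ carries no mass.

\begin{lem}\label{lem:dens}
The function $\rho$ that vanishes outside $\caD_t$ and satisfies
\begin{equation}\label{eq:dens}
\pi\rho(w)=P(w,v_t(w)),\qquad w\in\caD_t,
\end{equation}
is a density of $\rho_{\bsa_t}$.
\end{lem}

\begin{proof}
For $\eta>0$ let $V=\max(v_t,\eta)$ and $U_\eta=L(\cdot,V)-V^2/t$. Then $0\le U-U_\eta\le\eta^2/t$. The function $V$ is Lipschitz, and at almost every point either $F(\cdot,V)=1/t$ or $\nabla V=0$. Hence $\partial U_\eta=-\brkt{S(\cdot,V)}$, which is again locally Lipschitz. Differentiating once more gives, almost everywhere,
\[
\tfrac14\Delta U_\eta=P(\cdot,v_t)\ \text{ on }\{v_t>\eta\},\qquad\tfrac14\Delta U_\eta=\eta^2B(\cdot,\eta)\ \text{ on }\{v_t\le\eta\}.
\]
By \eqref{eq:basic} this function is bounded by $2/t$ and converges pointwise to $\pi\rho$ as $\eta\to0$. Thus $\Delta U=4\pi\rho$.
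\end{proof}

Let $M_r\phi$ denote the mean of $\phi$ over the circle $|w-z|=r$. Jensen's formula and \eqref{eq:der} give
\begin{equation}\label{eq:Jensen}
M_rU-U(z)=\pi r^2\bar\rho(r),\qquad
\inf_{D(z,r)}B(\cdot,v)\le\frac{M_rL(\cdot,v)-L(z,v)}{r^2v^2}\le\sup_{D(z,r)}B(\cdot,v).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the monotonicity. Put $d(w,v)=1/t-F(w,v)$.

\begin{lem}\label{lem:mono}
For every $w\in\C$, the function $v\mapsto F(w,v)-P(w,v)$ is nonincreasing. If $d(w,v)>0$, then
\begin{align}
\pi\rho(w)&\le d+P,\label{eq:up1}\\
\sqrt{\pi\rho(w)}&\le\sqrt{d+v^2B}+2v|\Gamma|/\sqrt d,\label{eq:up2}
\end{align}
where the right-hand sides are evaluated at $(w,v)$.
\end{lem}

\begin{proof}
For $\lambda\in\C$ define $W_\lambda(v)=\brkt{G(\bsb-\lambda)G(\bsb-\lambda)^*}$. The trace of a product of two positive operators is monotone in each factor, and $G$ decreases in $v$. So $W_\lambda$ is nonincreasing. From $\bsb^*G\bsb=1-v^2G_*$ we get
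\[
W_\lambda=F-v^2B-2\re(\lambda\Gamma)+|\lambda|^2A.
\]
The minimum over $\lambda$ is $F-P$, attained at $\lambda=\overline\Gamma/A$. This proves the first assertion.

The two inequalities are trivial for $w\notin\caD_t$. Let $w\in\caD_t$ and $v_0=v_t(w)$, so that $v_0<v$. Then $1/t-\pi\rho(w)=(F-P)(w,v_0)\ge(F-P)(w,v)$, which is \eqref{eq:up1}.

Now let $\lambda$ be the minimizer at $v_0$. By \eqref{eq:dens}, $|\lambda|^2\le\pi\rho(w)/A(w,v_0)$. Since $\partial_uF=-A$ and $A$ decreases in $v$, we also have $d=F(w,v_0)-F(w,v)\le v^2A(w,v_0)$. Therefore
\[
\frac1t-\pi\rho(w)=W_\lambda(v_0)\ge W_\lambda(v)\ge F-v^2B-2v|\Gamma|\sqrt{\pi\rho(w)/d}.
\]
Solving this quadratic inequality for $\sqrt{\pi\rho(w)}$ gives \eqref{eq:up2}.
\end{proof}

From now on we translate so that $z=0$. Then $F(0,v)=f(0)-\psi(v)$ and $v^2A(0,v)\le\psi(v)$. Write $\bsa=|\bsa|\bsu$ with $\bsu$ unitary. We have $\Gamma(0,v)=\brkt{\bsu^*|\bsa|(|\bsa|^2+v^2)^{-2}}$ and, if $m_3<\infty$, $g=\brkt{\bsu^*|\bsa|^{-3}}$. Hence
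\begin{equation}\label{eq:Gamma0}
|\Gamma(0,v)|\le\int\frac{y\,\dd\nu(y)}{(y^2+v^2)^2},\qquad
|\Gamma(0,v)-g|\le\int y^{-3}\min\Big(1,\frac{2v^2}{y^2}\Big)\dd\nu(y).
\end{equation}
Call a limit $(w,v)\to(0,0)$ with $v>0$ \emph{admissible} if $|w|\le Kv$ for some fixed $K$. If $0\notin\spec(\bsa)$, call every such limit admissible.

\begin{lem}\label{lem:Lp}
For all $w\in\C$ and $v>0$,
\begin{equation}\label{eq:Acomp}
(1+|w|/v)^{-4}\le A(w,v)/A(0,v)\le(1+|w|/v)^4.
\end{equation}
If $m_p<\infty$ for some $p\ge2$, then $S\to R$, $vG\to0$ and $vG_*\to0$ in $L^p$ along admissible limits.
\end{lem}

\begin{proof}
The resolvent identity gives $\caG(w,v)=\big(1+\caG(w,v)(\caH_0-\caH_w)\big)\caG(0,v)$, and the same relation holds with $0$ and $w$ exchanged. Taking $L^4$ norms proves \eqref{eq:Acomp}.

Next, $\caH_0^{-1}=\left(\begin{smallmatrix}0&R^*\\R&0\end{smallmatrix}\right)$ belongs to $L^p$, and
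\[
\caG=(1+X)\caH_0^{-1},\qquad X=\caG\,(\caH_0-\caH_w+\ii v).
\]
Along an admissible limit, $\|X\|\le(|w|+v)\|\caG\|$ is bounded. Hence $\|\caG\|_p$ is bounded, and $\|X\|_p\le(|w|+v)\|\caG\|_p\to0$. For any bounded $Y$,
\[
\|\caG-\caH_0^{-1}\|_p\le\|X\|\,\|\caH_0^{-1}-Y\|_p+\|X\|_p\|Y\|.
\]
Bounded operators are dense in $L^p$, so $\caG\to\caH_0^{-1}$ in $L^p$.
\end{proof}

\begin{lem}\label{lem:exp}
Suppose that $m_4<\infty$. Along admissible limits,
\begin{gather}
A=m_4+o(1),\qquad B=h+o(1),\qquad\Gamma=g+\partial q(w)+o(|w|+v),\label{eq:expA}\\
F=f(0)+T(w)-m_4v^2+o(|w|^2+v^2).\label{eq:expF}
\end{gather}
If $m_6<\infty$ and $\theta=|w|+v^2$, the four errors are $O(\theta)$, $O(\theta)$, $O(|w|^2+v^2)$ and $O(\theta(|w|^2+v^2))$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Lp}, a function of degree $4$ converges to the value obtained by setting $S=R$ and $vG=vG_*=0$. With \eqref{eq:der} this gives
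\begin{equation}\label{eq:four}
A\to m_4,\qquad B\to h,\qquad\partial\Gamma\to2k,\qquad\bar\partial\Gamma\to h.
\end{equation}
By \eqref{eq:Gamma0} and dominated convergence, $\Gamma(0,v)=g+o(v)$ and $\psi(v)=m_4v^2+o(v^2)$. The segment from $(0,v)$ to $(w,v)$ stays admissible. Taylor's formula along it proves \eqref{eq:expA} and \eqref{eq:expF}, since $\partial q=2kw+h\bar w$.

Let $m_6<\infty$. By \eqref{eq:der0}, the $\partial$ and $\bar\partial$ derivatives of the four functions in \eqref{eq:four} have degree $5$, and their $\partial_u$ derivatives have degree $6$. All of these are bounded along admissible limits. Integrating from $(0,0)$ to $(0,v)$ and then to $(w,v)$ shows that \eqref{eq:four} holds with error $O(\theta)$. Also $\Gamma(0,v)=g+O(v^2)$ and $\psi(v)=m_4v^2+O(v^4)$. Taylor's formula now gives the stated errors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
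The four cases are exhaustive and mutually exclusive because $f(0)\le1/t$. Recall that $v_t(w)\to v_t(0)=0$ as $w\to0$. In Steps 1--6 we assume $f(0)=1/t$.

\emph{Step 1: the upper limit.} Fix $v>0$. Since $d(0,v)=\psi(v)>0$, inequality \eqref{eq:up1} applies for small $w$. It gives
\[
\limsup_{w\to0}\pi\rho(w)\le\psi(v)+v^2B(0,v)+|\Gamma(0,v)|^2/A(0,v).
\]
Let $v\to0$. The first two terms tend to zero by \eqref{eq:basic}. If $m_4<\infty$, the third tends to $|g|^2/m_4$. If $m_4=\infty$, then $A(0,v)\to\infty$. In that case, for each $\sigma>0$, \eqref{eq:Gamma0} and Cauchy--Schwarz give
\[
|\Gamma(0,v)|\le A(0,v)^{1/2}\Big(\int_{[0,\sigma]}y^{-2}\dd\nu\Big)^{1/2}+\sigma^{-3}.
\]
Since $f(0)<\infty$ and $\sigma$ is arbitrary, the third term tends to zero. This proves $\limsup\rho\le J$ in (i) and $\rho\to0$ in (iii).

\emph{Step 2: the region $T(w)\ge\eps|w|^2$ in {\rm(i)} and {\rm(ii)}.} At $v^2=\eps|w|^2/(2m_4)$, expansion \eqref{eq:expF} gives $F(w,v)>1/t$ for small $w$. Hence $w\in\caD_t$ and $v_t(w)\gtrsim|w|$, so the limit $(w,v_t(w))\to(0,0)$ is admissible. If $0\notin\spec(\bsa)$, it is admissible for all $w\in\caD_t$.

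In either situation put $v=v_t(w)$. Then $F(w,v)=1/t$, and \eqref{eq:expF} becomes
\[
m_4v^2=T(w)+o(|w|^2+v^2).
\]
In case (i) it follows that $v^2=O(|w|)$, and \eqref{eq:dens} and \eqref{eq:expA} give $\pi\rho(w)=|g|^2/m_4+o(1)$. In case (ii) it follows that $m_4v^2=q(w)+o(|w|^2)$, and the same formulas give
\[
\pi\rho(w)=\frac{hq(w)+|\partial q(w)|^2}{m_4}+o(|w|^2).
\]
This proves \eqref{eq:sharp+}, \eqref{eq:quad+} and $\limsup\rho=J$. If $m_6<\infty$, the last part of Lemma \ref{lem:exp} applies with $\theta=O(|w|)$, and the errors become $O(|w|)$ and $O(|w|^3)$.

\emph{Step 3: the region $T(w)\le-\eps|w|^2$ in {\rm(i)} and {\rm(ii)}.} Fix $\delta\in(0,1)$ and take $v=\delta|w|$. For small $w$,
\[
d(w,v)=|T(w)|+m_4\delta^2|w|^2+o(|w|^2)\ge\eps|w|^2.
\]
So \eqref{eq:up2} yields
\[
\sqrt{\pi\rho(w)}\le\sqrt{|T(w)|+C\delta^2|w|^2}+2\delta\eps^{-1/2}|\Gamma(w,v)|,
\]
with $C$ independent of $\delta$. For small $w$ we have $|\Gamma|\le2|g|$ in case (i) and $|\Gamma|\le C|w|$ in case (ii). Letting $w\to0$ and then $\delta\to0$ proves \eqref{eq:sharp-} and \eqref{eq:quad-}.

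\emph{Step 4: the rest of {\rm(ii)}.} Take $v=C_1|w|$ with $m_4C_1^2>h+2|k|$. By Lemma \ref{lem:exp}, $0<d(w,v)\lesssim|w|^2$ and $P(w,v)\lesssim|w|^2$. Thus \eqref{eq:up1} gives $\rho(w)\lesssim|w|^2$.

The functions $r^{-2}\rho(r\,\cdot)$ are therefore locally uniformly bounded. They converge to $Q$ on $\{q>0\}$, and $\{q=0\}$ is a null set. It remains to show that their integrals against any nonnegative $\chi\in C_c^\infty(\{q<0\})$ tend to zero.

Fix $\delta\in(0,1)$, and put $v=\delta r$ and $E=U-L(\cdot,v)+v^2/t$. For $w\in r\supp\chi$ and small $r$, Lemma \ref{lem:exp} gives $0<d(w,v)\le Cr^2$ and $B(w,v)\le2h$, with $C$ independent of $\delta$. By \eqref{eq:var} and concavity in $u$,
\[
0\le E(w)\le v^2d(w,v)\le C\delta^2r^4.
\]
Since $4\pi\rho=\Delta E+4v^2B$, we obtain
\[
\frac{4\pi}{r^2}\int\chi(\zeta)\rho(r\zeta)\,\dd^2\zeta=\frac1{r^4}\int\Delta\chi(\zeta)E(r\zeta)\,\dd^2\zeta+4\delta^2\int\chi(\zeta)B(r\zeta,v)\,\dd^2\zeta\le C_\chi\delta^2.
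\]
As $\delta$ is arbitrary, (ii) follows.

\emph{Step 5: the profile \eqref{eq:soft}.} This step uses only $m_3<\infty$ and $g\ne0$. The function $\Gamma$ has degree $3$, so $\Gamma\to g$ along admissible limits. Hence, along such limits,
\[
F(w,v)=\frac1t-\psi(v)+\ell(w)+o(|w|).
\]
Moreover $\psi(v)=o(v)$ by dominated convergence. Let $\ell(w)\ge\eps|w|$. For every fixed $K$ we get $F(w,K|w|)>1/t$ when $w$ is small. So $v=v_t(w)$ satisfies $|w|/v\to0$, and the equation $F(w,v)=1/t$ becomes $\psi(v)=(1+o(1))\ell(w)$.

By \eqref{eq:Acomp}, $A(w,v)=(1+o(1))A(0,v)$. Finally $v^2BA\le(vA)^2\lesssim(\psi(v)/v)^2\to0$, so the term $v^2B$ in \eqref{eq:dens} is negligible compared with $|\Gamma|^2/A$. This proves \eqref{eq:soft}.

\emph{Step 6: the lower bound \eqref{eq:lower}.} For $|w|,v\le1$ we have $B\ge c_0:=((\|\bsa\|+1)^2+1)^{-2}$. Also $U(0)=L(0,0)$, and
\[
L(0,v)-L(0,0)-\frac{v^2}t=-\int_0^{v^2}\psi(\sqrt u)\,\dd u\ge-v^2\psi(v).
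\]
By \eqref{eq:var} and \eqref{eq:Jensen}, $\pi r^2\bar\rho(r)\ge v^2(c_0r^2-\psi(v))$. Choose $v$ with $\psi(v)=c_0r^2/2$.

\emph{Step 7: case {\rm(iv)}.} Apply \eqref{eq:up2} with $v$ fixed, and let $w\to0$ and then $v\to0$. We have $d(0,v)\to1/t-f(0)>0$, while $v^2B(0,v)$ and $v|\Gamma(0,v)|$ tend to zero by \eqref{eq:basic}. This gives the first bound in \eqref{eq:pinned}.

For the second bound, choose $K\ge2$ with $(1-1/K)^{-2}f(0)\le1/t$. Define $\bsa'=\max(|\bsa|,Kr)\bsu$, and mark the quantities associated with $\bsa'$ by a prime. For $|w|\le r$, a Neumann series gives
\[
\|(\bsa'-w)^{-1}\|\le\frac1{(K-1)r},\qquad f'(w)\le(1-1/K)^{-2}f(0)\le\frac1t.
\]
By concavity in $u$, it follows that $L'(w,v)-v^2/t\le L'(w,0)$ for all $v>0$.

Next, $\caH_w-\ii v=(\caH_w'-\ii v)(1+X)$, where $X=\caG'(\caH_0-\caH_0')$. We have $\|X\|\le K/(K-1)\le2$, and the support of $X$ has trace at most $n=\nu([0,Kr))$. So $|1+X|^2\le9$, and $|1+X|^2-1$ has support of trace at most $2n$. By multiplicativity of the Fuglede--Kadison determinant,
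\[
L(w,v)=L'(w,v)+\brkt{\log|1+X|^2}\le L'(w,v)+2n\log9.
\]
Thus $U(w)\le L'(w,0)+5n$ for $|w|\le r$. The function $L'(\cdot,0)$ is harmonic in $D(0,Kr)$, so \eqref{eq:Jensen} gives
\[
\pi r^2\bar\rho(r)\le L'(0,0)-L(0,0)+5n=2\int\log^+\frac{Kr}y\,\dd\nu+5n\le7\int\log^+\frac{eKr}y\,\dd\nu.
\]
Finally, $r^{-2}\log^+(Cr/y)\le C^2y^{-2}\mathbf 1(y\le Cr)$. The integral of the right-hand side tends to zero because $f(0)<\infty$.
\end{proof}

\appendix

\section{Irregular edges}\label{app:exp}

We prove Theorem \ref{thm:exp}, again with $z=0$.

\subsection{The bounds}
Part (a) follows from \eqref{eq:pinned}, since $\int\log^+(Cr/y)\,\dd\nu=\int_0^{Cr}\nu([0,y])\,\dd y/y$.

Splitting the integrals into dyadic pieces gives, as $v\to0$,
\begin{equation}\label{eq:pow}
\psi(v)=v^{\beta-2+o(1)},\qquad A(0,v)=v^{\beta-4+o(1)}.
\end{equation}
In the same way, \eqref{eq:Gamma0} gives $|\Gamma(0,v)|\le v^{\beta-3+o(1)}$ in case (c). Here we use its first inequality if $\alpha\le3$, and its second if $\alpha>3$ and $g=0$. In case (b), $\Gamma(0,v)$ is bounded. For $\alpha=2$, part (c) follows from $\rho\le1/(\pi t)$, so assume $\alpha>2$.

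The lower bound in (c) follows from \eqref{eq:lower} and \eqref{eq:pow}. In case (b), Step 5 above gives $v_t(w)=|w|^{1/(\beta-2)+o(1)}$ and $\rho(w)=|w|^{(4-\beta)/(\beta-2)+o(1)}$ in a sector. This bounds $\bar\rho$ from below.

For the upper bounds, let $|w|\le r\le v$. The functions $\partial\Gamma$ and $\bar\partial\Gamma$ have degree $4$, so by \eqref{eq:Acomp} they are $O(A(0,v))$ on $D(0,r)$. Hence
\[
|d(w,v)-\psi(v)|\lesssim r|\Gamma(0,v)|+r^2A(0,v),\qquad|\Gamma(w,v)|\lesssim|\Gamma(0,v)|+rA(0,v).
\]
Suppose that $v=v(r)$ satisfies $r=o(v)$ and $r|\Gamma(0,v)|=o(\psi(v))$. Since $v^2A(0,v)\le\psi(v)$, we get $d(w,v)=(1+o(1))\psi(v)$. Then \eqref{eq:up1} gives
\[
\rho^*(r)\lesssim\psi(v)+|\Gamma(0,v)|^2/A(0,v).
\]
Let $\delta>0$ be small. In case (c) both conditions hold for $v=r^{1-\delta}$, and $\rho^*(r)\le v^{\beta-2+o(1)}$. In case (b) they hold for $v=r^{1/(\beta-2)-\delta}$, and $\rho^*(r)\le v^{4-\beta+o(1)}$ because $4-\beta<\beta-2$. Letting $\delta\to0$ completes the proof of the bounds.

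\subsection{Attainment of the exponents}
Case (b) is realized by Example \ref{ex:Jacobi}. For the other cases take $\bsa$ from Example \ref{ex:all}. Its $*$-distribution is invariant under $\bsa\mapsto e^{\ii\vartheta}\bsa$. Hence $L$ and $U$ are radial, and $g=0$ when it is defined. If $\alpha>4$, the two exponents in (c) coincide and there is nothing more to prove for (c).

It therefore suffices to show $\bar\rho(r)=r^{\kappa+o(1)}$ in two situations:
\begin{itemize}
\item $t<1/f(0)$ and $\kappa\ge\alpha-2$;
\item $t=1/f(0)$, $\alpha=\beta\le4$ and $\beta-2\le\kappa\le4/(\beta-2)$.
\end{itemize}

By \eqref{eq:var}, $U\ge L(\cdot,0)$, with equality at the origin. Jensen's formula and $\rho_{\bsa}\ge\frac12\rho_{\bsa^{(2)}}$ give
\[
\pi r^2\bar\rho(r)\ge\int\log^+\frac r{|w|}\,\dd\rho_{\bsa^{(2)}}(w)=r^{\kappa+2+o(1)}.
\]
For $\kappa=0$ the matching upper bound is trivial, so let $\kappa>0$ and $\kappa'=\min(\kappa,2)$. We estimate $B=\frac12(B^{(1)}+B^{(2)})$ for $|w|\le r$.

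Let $R_1$ be the inverse of $\bsa^{(1)}$. Up to a unitary factor, $R_1^n$ is a product of $n$ independent copies of $\xi_0^{-1}$, so $\|R_1^n\|_2=\|R_1\|_2^n$. Hence, with $\bsb=\bsa^{(1)}-w$, the series $\bsb^{-2}=\sum_{n\ge0}(n+1)w^nR_1^{n+2}$ converges and is bounded in $L^2$ for small $w$. Since $G^{1/2}\bsb$ and $\bsb G_*^{1/2}$ are contractions,
\[
B^{(1)}=\|G^{1/2}G_*^{1/2}\|_2^2\le\|\bsb^{-2}\|_2^2\lesssim1.
\]
The law of $\bsa^{(2)}$ has density $O(|\lambda|^\kappa)$ on the unit disk. Splitting the integral at $|\lambda|=2r$ gives
\[
v^2B^{(2)}=\int\frac{v^2\,\dd\rho_{\bsa^{(2)}}(\lambda)}{(|\lambda-w|^2+v^2)^2}\lesssim r^\kappa+v^2r^{\kappa'-2}\log\frac1r.
\]
Now take $v=v_t(r)$, so that $U(r)=L(r,v)-v^2/t$. Using \eqref{eq:Jensen} and $\int_0^{v^2}\psi(\sqrt u)\,\dd u\ge\frac34v^2\psi(v/2)$, we obtain
\[
\pi r^2\bar\rho(r)\le Cr^{\kappa+2}+v^2\Big[Cr^{\kappa'}\log\frac1r-\Big(\frac1t-f(0)\Big)-\frac34\psi(v/2)\Big].
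\]
If $t<1/f(0)$, the bracket is negative for small $r$ and we are done.

Let $t=1/f(0)$. By \eqref{eq:pow}, the bracket is negative unless $v\le r^{\kappa'/(\beta-2)+o(1)}$. For $\beta=2$ this means that $v$ is smaller than every power of $r$. In all cases the last term is at most $r^{\kappa'\beta/(\beta-2)+o(1)}$. The inequality $\kappa'\beta/(\beta-2)\ge\kappa+2$ is equivalent to $\kappa\ge\beta-2$ when $\kappa\le2$, and to $\kappa\le4/(\beta-2)$ when $\kappa\ge2$. Thus $\bar\rho(r)\le r^{\kappa+o(1)}$. This proves Theorem \ref{thm:exp}, and with it \eqref{eq:phase}. \qed

\section{Proof of Theorem \ref{thm:time}}\label{app:time}

Let $s<t$. If $w\in\caD_s$, then $v_s(w)<v_t(w)$. By Lemma \ref{lem:mono} and \eqref{eq:dens},
\[
\frac1s-\pi\rho_s(w)\ge\frac1t-\pi\rho_t(w).
\]
If $w\notin\caD_s$, this inequality is trivial. This proves (i).

For (ii) we show that $f$ is unbounded on every component $\Omega$ of $\caD_t$. We use analyticity of the resolvent in $L^2$, an idea that appears in \cite{HK}. Suppose that $f$ is bounded on $\Omega$. By lower semicontinuity, $R_w=(\bsa-w)^{-1}$ is then bounded in $L^2$ on $\overline\Omega$. The identity
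\[
R_w-R_{w'}=(w-w')R_wR_{w'}
\]
shows that $w\mapsto R_w$ is Lipschitz into $L^1$, and hence weakly continuous into $L^2$.

For $Y\in\caM$, the function $w\mapsto\brkt{YR_w}$ is thus continuous on $\overline\Omega$. It is holomorphic in $\Omega$, because its difference quotients $\brkt{YR_wR_{w'}}$ converge as $w'\to w$. On $\partial\Omega$ we have $f\le1/t$, so the function is bounded there by $\|Y\|_2/\sqrt t$. By the maximum principle the same bound holds in $\Omega$. Taking the supremum over $Y$ gives $f\le1/t$ in $\Omega$, a contradiction.

Every component of $\caD_t$ therefore meets $\caD_s$, and so contains a component of $\caD_s$. This proves the claim for the open sets. Finally, suppose that $\overline{\caD_s}$ has $N<\infty$ components. Attach to each of them all components of $\caD_t$ that meet it. The closures of the resulting $N$ connected sets have union $\overline{\caD_t}=\supp\rho_{\bsa_t}$, which thus has at most $N$ components. \qed

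\end{document}
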